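\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Sharp bounds on the phase-space production of R\'enyi and von Neumann entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The source terms of the phase-space continuity equations for R\'enyi entropies are evaluated to all orders in $\hbar$, in any dimension and for Wigner functions of either sign. For every index $\beta>1$, the extremal production rate over all quantum states is reduced to a variational problem with no positivity constraint. For trapped sinusoidal and quasi-periodic lattices, this gives the optimal entropy speed limit and the exact decoherence threshold for an $H$-theorem. For general potentials and $\beta\neq2$, the maximal rate is bounded below by a constant times the distance of the potential from the quadratic ones. The phase-space von Neumann entropy has no finite speed limit in any anharmonic potential.
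\end{abstract}

\section{Introduction}

In the Weyl-Wigner picture \cite{Wigner}, a quantum state is a real density on phase space whose evolution resembles the motion of a fluid. For $d$ degrees of freedom and dimensionless variables $\xi=(x,k)$, with $\hbar=1$, the density associated with the kernel $\rho(x,x')$ is
\begin{equation}
W(x,k)=(2\pi)^{-d}\int dy\,e^{-ik\cdot y}\,\rho(x+y/2,\,x-y/2).
\label{W}
\end{equation}
Its information content can be measured by
\begin{equation}
R_\beta=\frac{1}{1-\beta}\ln\int d\xi\,|W|^\beta,\qquad S=-\int d\xi\,W\ln|W|.
\end{equation}
The R\'enyi entropy $R_2$ is fixed by the purity, ${\rm Tr}\,\hat\rho^2=(2\pi)^d\int d\xi\,W^2$. As in Ref.~\cite{BB19}, $S$ is called the phase-space von Neumann entropy, although it differs from $-{\rm Tr}\,\hat\rho\ln\hat\rho$. A classical Hamiltonian flow conserves all these quantities. A quantum one conserves $R_2$, but in general not the others \cite{MF}.

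Bernardini and Bertolami \cite{BB17,BB19} derived continuity equations which split the rates of $S$ and $R_\beta$ into a boundary flux and a bulk source. The source involves the divergence of the Wigner velocity, which vanishes identically only for quadratic potentials \cite{KOS}. Its integral was left unestimated in general, and was argued to vanish for parity symmetric potentials \cite{BB19}, more recently for wave functions of definite parity \cite{B25}. For open systems, an $H$-theorem for R\'enyi entropies of signed distributions is known when all transition rates are non-negative \cite{BLM}. Layton, Sagawa and Funo \cite{LSF} found the collision rate which makes the rates non-negative, and below which Wigner negativity is generated. Static lower bounds on the entropies \cite{He,VCC} are a separate question.

In this work the size of the source is determined. The main result, Eq.~\eqref{main}, is an exact formula for its extremal value over all states. For $U=Q+\sum_jA_j\cos(\omega_j\cdot x+\vartheta_j)$, with $Q$ quadratic and the $\omega_j$ rationally independent, it gives
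\begin{equation}
\sup_{\hat\rho}\left|\frac{dR_\beta}{d\tau}\right|=\frac{2\beta M_\beta}{\beta-1}\sum_j|A_j|,\qquad M_\beta=\max_{0\le t\le1}\frac{|t-t^{\beta-1}|}{1+t^\beta},\qquad\beta>1.
\label{sharp}
\end{equation}
It also gives a necessary and sufficient collision rate for $R_\beta$ to be monotonic, Eq.~\eqref{threshold}, which lies strictly below the rate of Ref.~\cite{LSF}. Finally, the integrated source is shown to detect every anharmonic potential when $\beta\ne2$, Eq.~\eqref{lower}. In particular, the parity argument fails for these indices.

\section{Phase-space flow and continuity equations with sources}

Throughout, a state is a positive operator of unit trace with a Schwartz kernel. The potential $U$ is real and smooth, and each of its derivatives grows at most polynomially. Decoherence is described by random momentum kicks \cite{GF},
\begin{equation}
\frac{d\hat\rho}{d\tau}=-i\left[\tfrac12\hat k^2+U(\hat x),\hat\rho\right]+\int\gamma(dh)\left(e^{ih\cdot\hat x}\hat\rho\,e^{-ih\cdot\hat x}-\hat\rho\right),
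\end{equation}
where $\gamma$ is a finite, even, non-negative measure with finite moments. A closed system has $\gamma=0$. In phase space one has $\dot W=-k\cdot\nabla_xW+\Theta W$, where $\Theta$ multiplies the integrand of Eq.~\eqref{W} by
\begin{equation}
m(x,y)=-i\left[U(x+y/2)-U(x-y/2)\right]-\int\gamma(dh)\,(1-\cos h\cdot y).
\end{equation}
At fixed $x$, it acts on functions of $k$ by $\Theta_xe^{-ik\cdot y}=m(x,y)\,e^{-ik\cdot y}$. Rates of change are understood as derivatives in the direction of the Schwartz function $\dot W$. They agree with time derivatives along any solution which is smooth in the Schwartz space.

Explicit currents are available for potentials of the form
\begin{equation}
U=Q+V,\qquad V(x)=\int\mu(dh)\,e^{2ih\cdot x},
\label{class}
\end{equation}
where $Q$ is quadratic (a real polynomial of degree at most two) and $\mu$ is a finite complex measure with finite absolute moments. Since $V$ is real, $\mu(-dh)=\overline{\mu(dh)}$. Substitution into $m$ gives the jump form of the dynamics, which goes back to Wigner \cite{Wigner},
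\begin{equation}
\dot W+\mathbf v\cdot\nabla_\xi W=\int(\gamma+\kappa_x)(dh)\,\left[W(x,k+h)-W(x,k)\right],
\label{jump}
\end{equation}
with $\mathbf v=(k,-\nabla Q)$ and the real, odd measure $\kappa_x(dh)=-2\,{\rm Im}[e^{2ih\cdot x}\mu(dh)]$.\footnote{The jump term and the affine flow of $\mathbf v$ are bounded in each norm $\max_{|\alpha|\le n}\sup(1+|\xi|)^n|\partial^\alpha W|$. The Dyson series therefore gives a global smooth solution in the Schwartz space.}

Let $\Phi$ be a $C^1$ function with $\Phi(0)=0$, and introduce its Bregman divergence,
\begin{equation}
B(u,v)=\Phi(u)-\Phi(v)-\Phi'(v)(u-v),\qquad B_h(k)=B\big(W(k+h/2),W(k-h/2)\big),
\end{equation}
where $x$ is omitted. By definition,
\[
\Phi'(W(k))\,[W(k+h)-W(k)]=[\Phi(W(k+h))-\Phi(W(k))]-[B_h(k+h/2)-B_h(k)]-B_h(k).
\]
Each bracket on the right is a difference of translates, hence a divergence. Multiplying Eq.~\eqref{jump} by $\Phi'(W)$, one obtains, in the sense of distributions,
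\begin{equation}
\partial_\tau\Phi(W)+\nabla_\xi\cdot(\mathbf v\,\Phi(W))+\nabla_k\cdot\mathbf j=\sigma,
\label{cont}
\end{equation}
where
\begin{align}
\mathbf j&=-\int(\gamma+\kappa_x)(dh)\;h\left[\int_0^1ds\,\Phi(W(k+sh))-\int_0^{1/2}ds\,B_h(k+sh)\right],\\
\sigma&=-\frac12\int\gamma(dh)\,(B_h+B_{-h})-\frac12\int\kappa_x(dh)\,(B_h-B_{-h}).
\label{sigma}
\end{align}
Both expressions are regular at the zeros of $W$, where the Wigner velocity is generally singular. The Hamiltonian source is controlled by the asymmetry of $B$. For $\Phi=W^2$ one has $B=(u-v)^2$, so the purity of a closed system obeys a local conservation law.

\section{Extremal R\'enyi entropy production}

Let $U$ be general, let $\beta>1$ and write $\phi(u)=|u|^{\beta-1}{\rm sgn}\,u$. The kinetic term integrates to zero, so that
\begin{equation}
\frac{dR_\beta}{d\tau}=-\frac{\beta}{\beta-1}\,\Lambda_\beta(\hat\rho),\qquad\Lambda_\beta(\hat\rho)=\frac{\int d\xi\,\phi(W)\,\Theta W}{\int d\xi\,|W|^\beta}.
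\end{equation}
The obstacle to maximizing $\Lambda_\beta$ is the constraint $\hat\rho\ge0$. Its unconstrained counterpart is the upper end of a numerical range, in the sense of Ref.~\cite{LP},
\begin{equation}
w_\beta=\sup_x\,\sup_f\frac{\av{\phi(f)\,\Theta_xf}}{\av{|f|^\beta}}\in[0,\infty].
\label{w}
\end{equation}
Here $f(k)=\sum_yf_y\,e^{-ik\cdot y}$ runs over the non-zero real trigonometric polynomials with arbitrary frequencies, and $\av{\cdot}$ is the mean value over $k$.

To see that $\Lambda_\beta\le w_\beta$, assume $w_\beta<\infty$, fix $x$ and set $F_L(k)=\sum_{n\in\mathbb Z^d}W(x,k+Ln)$. By Poisson summation, $\Theta_xF_L$ is the periodization of $\Theta W$, and both Fourier series converge uniformly. Hence $\av{\phi(F_L)\Theta_xF_L}\le w_\beta\av{|F_L|^\beta}$. Multiplying by $L^d$ and letting $L\to\infty$ gives $\int dk\,\phi(W)\Theta W\le w_\beta\int dk\,|W|^\beta$, which is then integrated over $x$.

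For the converse, consider narrow wave packets at finitely many sites $a\in\mathbb R^d$,
\begin{equation}
\rho_\epsilon(x,x')=\epsilon^{-d}\sum_{a,b}G_{ab}\left(\frac{x-a}{\epsilon},\frac{x'-b}{\epsilon}\right),
\label{packets}
\end{equation}
where $(G_{ab})$ is a positive block matrix of operators with Schwartz kernels. This operator equals $\sum T_aG_{ab}T_b^\dagger$ with unitary $T_a$, so it is positive. Its normalization does not affect $\Lambda_\beta$. If $W_{ab}$ is the Wigner transform of $G_{ab}$, then
\begin{equation}
W_\epsilon(x,k)=\sum_{a,b}e^{-ik\cdot(a-b)}\,W_{ab}\left(\frac{x-(a+b)/2}{\epsilon},\,\epsilon k\right).
\end{equation}
Let $W^{[n]}_\epsilon$ be the result of inserting a factor $n(x,y)$ in Eq.~\eqref{W}, where $n$ is $1$, $m$ or $e^{tm}$. To each midpoint $c$ associate the profile
\begin{equation}
p^{[n]}_c(Z;k)=\sum_{a+b=2c}n(c,a-b)\,e^{-ik\cdot(a-b)}\,W_{ab}(Z).
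\end{equation}
Let $\Psi$ be continuous, with $|\Psi(u,v)|\le C(|u|+|v|)^r$ on bounded sets for some $r>0$. The integral of $\Psi(W_\epsilon,W_\epsilon^{[n]})$ is evaluated as follows.

On the set of $x$ whose nearest midpoint is $c$, use the variable $Z=((x-c)/\epsilon,\epsilon k)$, which has unit Jacobian. The terms from the other midpoints are $O(\epsilon^N(1+|Z|)^{-N})$ there, for every $N$. In the remaining terms, $G_{ab}(X+Y/2,X-Y/2)$ is multiplied by $n(c+\epsilon X,a-b+\epsilon Y)$, and the product tends to $n(c,a-b)G_{ab}$ in the Schwartz space. The integrand is thus $O((1+|Z|)^{-N})$ uniformly in $\epsilon$, and its difference from $\Psi(p_c^{[1]},p_c^{[n]})$ tends to zero pointwise. For $Z$ in a compact set, approximate $\Psi$ uniformly by polynomials. Since $k$ is $1/\epsilon$ times the momentum component of $Z$, the Riemann-Lebesgue lemma removes every non-zero frequency. Therefore
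\begin{equation}
\lim_{\epsilon\to0}\int d\xi\,\Psi\big(W_\epsilon,W_\epsilon^{[n]}\big)=\sum_c\int dZ\,\av{\Psi\big(p_c^{[1]}(Z;\cdot),\,p_c^{[n]}(Z;\cdot)\big)}.
\label{limit}
\end{equation}

Now fix $x_0$ and $f$, and place a site at $x_0+y/2$ for each frequency $y$ of $f$. Given Hermitian operators with Schwartz kernels such that $-P\le E\le P$, label the blocks by frequencies and choose
\begin{equation}
G_{yy'}=f_y\,\delta_{y',-y}\,E+|f_y|\,\delta_{y',y}\,P.
\label{blocks}
\end{equation}
The block of a pair $\pm y\neq0$ is unitarily equivalent to $|f_y|\,{\rm diag}(P+E,P-E)$, and $f_0E+|f_0|P\ge0$. Hence $G\ge0$. The profile at $x_0$ is $W_Ef+|f_0|W_P$, and the profile at each other site is $|f_y|W_P$. Since $m(x,0)=0$, Eq.~\eqref{limit} gives
\begin{equation}
\lim_{\epsilon\to0}\Lambda_\beta(\hat\rho_\epsilon)=\frac{\int dZ\av{\phi(W_Ef+|f_0|W_P)\,W_E\,\Theta_{x_0}f}}{\int dZ\av{\big|W_Ef+|f_0|W_P\big|^\beta}+\|W_P\|_\beta^\beta\sum_{y\ne0}|f_y|^\beta}.
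\end{equation}
Rescale $E$ and $P$ so that $\|W_E\|_\beta=1$. The map $\phi$ is uniformly continuous from bounded sets of $L^\beta$ to $L^{\beta/(\beta-1)}$. The right-hand side therefore tends to the quotient in Eq.~\eqref{w}, provided that
\begin{equation}
\|W_P\|_\beta/\|W_E\|_\beta\to0.
\label{ratio}
\end{equation}
This is compatible with $-P\le E\le P$ for every $\beta\neq2$.

For $\beta>2$, take $P=z^{\hat N}$ and $E=(-z)^{\hat N}$, where $\hat N$ is the total number operator and $0<z<1$. With $\lambda=(1-z)/(1+z)$, the thermal Wigner function and its continuation to $-z$ are
\[
W_P=\frac{e^{-\lambda|Z|^2}}{[\pi(1+z)]^d},\qquad W_E=\frac{e^{-|Z|^2/\lambda}}{[\pi(1-z)]^d}.
\]
Thus $\|W_P\|_\beta^\beta/\|W_E\|_\beta^\beta=\lambda^{d(\beta-2)}$, which vanishes as $z\to1$.

For $\beta<2$, take centred, positive, normalized Gaussians $g_1$ and $g_2$, and set
\[
P=|g_1\rangle\langle g_1|+|g_2\rangle\langle g_2|,\qquad E=|g_1\rangle\langle g_2|+|g_2\rangle\langle g_1|,
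\]
so that $P\pm E=|g_1\pm g_2\rangle\langle g_1\pm g_2|\ge0$. Let the width of $g_2$ tend to zero. Squeezing preserves phase-space volume, so $\|W_P\|_\beta$ stays bounded. Meanwhile $\|W_E\|_\infty\le2\pi^{-d}\|g_1\|_\infty\|g_2\|_1\to0$ and $(2\pi)^d\|W_E\|_2^2={\rm Tr}E^2\ge2$. Hence $\|W_E\|_\beta^\beta\ge\|W_E\|_2^2\,\|W_E\|_\infty^{\beta-2}\to\infty$, and Eq.~\eqref{ratio} holds again.

For $\beta=2$, Parseval's identity and ${\rm Re}\,m\le0$ give $w_2=0$, a value approached by a single narrow packet. The main result follows. {\em For every potential $U$, every $\gamma$ and every $\beta>1$,}
\begin{equation}
\sup_{\hat\rho}\left(-\frac{dR_\beta}{d\tau}\right)=\frac{\beta}{\beta-1}\,\sup_x\,\sup_f\frac{\av{\phi(f)\,\Theta_xf}}{\av{|f|^\beta}}.
\label{main}
\end{equation}
When $\gamma=0$, time reversal, $W(x,k)\to W(x,-k)$, changes the sign of the rate. In that case Eq.~\eqref{main} is also the value of $\sup|dR_\beta/d\tau|$.

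\section{R\'enyi entropy speed limit and decoherence threshold}

Consider the class \eqref{class}, first with $\gamma=0$. The term $\nabla Q\cdot\nabla_kf$ does not contribute to Eq.~\eqref{w}. Since $\kappa_x$ is odd,
\[
\av{\phi(f)\Theta_xf}=\frac12\int\kappa_x(dh)\av{\phi(f(k))\,f(k+h)-\phi(f(k+h))\,f(k)}.
\]
By homogeneity, $|\phi(u)v-\phi(v)u|\le M_\beta(|u|^\beta+|v|^\beta)$. The constant $M_\beta$ is known as the numerical radius of the right-angle rotation on the real two-dimensional $\ell_\beta$ space \cite{MMP}. With $\|\cdot\|$ denoting total variation, one obtains
\begin{equation}
\left|\frac{dR_\beta}{d\tau}\right|\le\frac{\beta M_\beta}{\beta-1}\,\sup_x\|\kappa_x\|\le\frac{2\beta M_\beta}{\beta-1}\,\|\mu\|.
\label{upper}
\end{equation}

To test this bound, and to include decoherence, take the finite sums
\begin{equation}
V=\sum_jA_j\cos(\omega_j\cdot x+\vartheta_j),\qquad\gamma=\sum_j\gamma_j\,(\delta_{\omega_j/2}+\delta_{-\omega_j/2}),
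\label{lattice}
\end{equation}
with vectors $\omega_j$ linearly independent over the rationals. This covers a single cosine, cubic optical lattices and incommensurate bichromatic lattices. Here $\|\mu\|=\sum_j|A_j|$ and $\kappa_x=\sum_j\alpha_j(\delta_{\omega_j/2}-\delta_{-\omega_j/2})$, with $\alpha_j=-A_j\sin(\omega_j\cdot x+\vartheta_j)$. For $f(k)=F(y\cdot k)$, with $F$ of period $2\pi$ and $y\ne0$, Eq.~\eqref{w} implies
\begin{equation}
\sum_j\sum_\pm(\gamma_j\pm\alpha_j)\av{\phi(F(s))\,[F(s\pm\theta_j)-F(s)]}\le w_\beta\av{|F|^\beta},
\label{test}
\end{equation}
where $\theta_j=y\cdot\omega_j/2$. Apply Kronecker's density theorem to $x$ and to $y$ separately. By continuity, Eq.~\eqref{test} then holds for all $\alpha_j\in[-|A_j|,|A_j|]$, all angles $\theta_j$ and all real $F\in L^\beta$ on the circle.

For $\gamma=0$, choose every $\theta_j=\pi/2$, and let $F$ take the values $1,t,-1,-t$ on successive quarters of the circle. Then
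\[
\av{\phi(F(s))\,[F(s+\pi/2)-F(s-\pi/2)]}=t-t^{\beta-1},\qquad\av{|F|^\beta}=\frac{1+t^\beta}{2}.
\]
Taking $\alpha_j=|A_j|\,{\rm sgn}(t-t^{\beta-1})$ and optimizing over $t$ gives $w_\beta\ge2M_\beta\sum_j|A_j|$, which matches Eq.~\eqref{upper}. {\em Hence Eq.~\eqref{sharp} holds, and it gives the smallest $\Gamma$ for which $|R_\beta(\tau)-R_\beta(0)|\le\Gamma|\tau|$ for all states and times.} For instance, $M_4=\sqrt2/4$, so a single cosine has $\sup|dR_4/d\tau|=2\sqrt2\,|A|/3$ in any harmonic trap.

For $\gamma\neq0$, set $\Phi(u)=|u|^\beta$ and
\begin{equation}
\eta_\beta=\sup_{u\ne v}\frac{|B(u,v)-B(v,u)|}{B(u,v)+B(v,u)}.
\label{eta}
\end{equation}
The number $(1-\eta_\beta)/(1+\eta_\beta)$ is the symmetry coefficient of $\Phi$ used in convex optimization \cite{BBT,NG}. Since $B\ge0$, Eq.~\eqref{sigma} shows that {\em for any potential of the class \eqref{class}, the condition $\gamma\ge\eta_\beta|\kappa_x|$ for all $x$ implies $\sigma\le0$ everywhere, and hence $dR_\beta/d\tau\ge0$.}

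For the system \eqref{lattice} this condition is also necessary. Suppose that $dR_\beta/d\tau\ge0$ for all states, so that $w_\beta=0$ by Eq.~\eqref{main}. In Eq.~\eqref{test}, take $\theta_j=2\pi/N$ for one index $j$ and set the other angles to zero. Let $F$ take equally spaced values $u_1=u,\dots,u_N=v$ on $N$ successive equal arcs. Because $\beta\av{\phi(F(s))[F(s+\theta)-F(s)]}=-\av{B(F(s+\theta),F(s))}$, one finds
\[
(\gamma_j+\alpha_j)\Big[B(u,v)+\sum_{i<N}B(u_{i+1},u_i)\Big]+(\gamma_j-\alpha_j)\Big[B(v,u)+\sum_{i<N}B(u_i,u_{i+1})\Big]\ge0.
\]
The two sums are non-negative and add up to $(\Phi'(v)-\Phi'(u))(v-u)/(N-1)$, so they vanish as $N\to\infty$. Choosing $\alpha_j=\pm|A_j|$ and varying $u$ and $v$ gives $\gamma_j\ge\eta_\beta|A_j|$. {\em Thus, for the system \eqref{lattice} and every $\beta>1$,}
\begin{equation}
R_\beta\mbox{ \em is non-decreasing for all states}\quad\Longleftrightarrow\quad\gamma_j\ge\eta_\beta\,|A_j|\mbox{ \em for all }j.
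\label{threshold}
\end{equation}

The quotient in Eq.~\eqref{eta} may be restricted to $u^2+v^2=1$. It is smaller than one for $u\ne v$, by strict convexity. It tends to zero at $u=v$, where $\Phi''$ is continuous and positive. Compactness then gives $\eta_\beta<1$, while $v=0$ gives $\eta_\beta\ge|\beta-2|/\beta$. For $\beta=4$ the quotient is $|u^2-v^2|/[2(u^2+uv+v^2)]$, so $\eta_4=1/\sqrt3$.

The jump rates in Eq.~\eqref{jump} are all non-negative only when $\gamma_j\ge|A_j|$, which is the classical regime identified in Ref.~\cite{LSF}. Equation~\eqref{threshold} reaches that value as $\beta\to1$. For every $\beta>1$, the $H$-theorem persists in a window where some of the rates are negative.

\section{R\'enyi and von Neumann entropy production by anharmonic potentials}

Let $\gamma=0$ and let $U$ be general. Denote by $\mathcal F$ either $S$ or $\mathcal F_\beta=\ln\int d\xi\,|W|^\beta$, now with $\beta>1/2$. This includes the logarithmic negativity, $\mathcal F_1$. These functionals need not be differentiable, so their speed is defined as
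\[
|\dot{\mathcal F}|=\limsup_{t\to0}|\mathcal F(W+t\dot W)-\mathcal F(W)|/|t|.
\]
Their densities are locally H\"older continuous with an exponent above $1/2$. A perturbation of $W$ which is $O(t^2)$ in the Schwartz space therefore changes $\mathcal F$ by $o(t)$. For quadratic $U$, the flow is a volume-preserving change of variables and all the speeds vanish.

Let $W_t=W^{[e^{tm}]}$ be the Wigner function of the kicked state $e^{-itU}\hat\rho\,e^{itU}$. One has $W_t(x-tk,k)=W+t\dot W+O(t^2)$, and the shear leaves $\mathcal F$ unchanged. Suppose that $|\dot{\mathcal F}|\le\Gamma$ on a set of states invariant under kicks, such as the pure states. The continuous function $t\mapsto\mathcal F(W_t)$ then has all its Dini derivatives bounded by $\Gamma$, so that
\begin{equation}
|\mathcal F(W_t)-\mathcal F(W_{t'})|\le\Gamma\,|t-t'|.
\label{lip}
\end{equation}
This inequality survives the limit \eqref{limit}, and it will bound finite differences of $U$.

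Such differences control the anharmonicity
\begin{equation}
D(U)=\inf_{Q\ {\rm quadratic}}\ \sup_x|U(x)-Q(x)|,
\end{equation}
by a principle due to Whitney and Hyers \cite{Whitney,Hyers}. The version needed here has a short proof. Let $\Delta_yU(x)=\sum_j\nu_jU(x+jy)$ be a finite sum over integers which annihilates quadratics and has $\sum_j\nu_jj^3\ne0$. Assume $|\Delta_yU|\le\delta$ for all $x$ and $y$, and shift the index so that $|\nu_0|$ is maximal. For a smooth, compactly supported probability density $\chi$, set
\[
V_L=\nu_0^{-1}\int dy\,L^{-d}\chi(y/L)\,\Delta_yU.
\]
Then $|V_L|\le\delta/|\nu_0|$, and $U-V_L$ is the convolution of $U$ with $L^{-d}\tilde\chi(\cdot/L)$ for a fixed test function $\tilde\chi$. It follows that $\nabla\Delta_y(U-V_L)=O(\delta/L)$. If $V$ is a weak-$*$ limit point of $V_L$ as $L\to\infty$, then $Q=U-V$ obeys $\nabla\Delta_yQ=0$ as a distribution. Scaling $y$ to zero gives $\nabla(y\cdot\nabla)^3Q=0$ for all $y$, so $Q$ is a polynomial of degree at most three. Its cubic part vanishes because $\Delta_yQ$ is bounded in $y$. Hence
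\begin{equation}
D(U)\,\max_j|\nu_j|\le\sup_{x,y}|\Delta_yU(x)|.
\label{whitney}
\end{equation}

Take the four sites $x+jy$, $j=0,\dots,3$, in Eq.~\eqref{packets}, with all $G_{ab}=|g\rangle\langle g|$ for a normalized Gaussian $g$. This state is pure. After a kick, its seven profiles are $W_g(Z)$ times functions of $s=k\cdot y$. Up to translations in $s$, six of these functions are $1$, $2\cos s$ and $1+2\cos2s$, each occurring twice. The central one is
\[
2\cos s+2\cos(3s+\theta)=4\cos(2s+\theta/2)\cos(s+\theta/2),
\]
where $\theta=t\Delta$ and $\Delta=U(x+3y)-3U(x+2y)+3U(x+y)-U(x)$. Writing $|\cos s|^\beta=\sum_nq_ne^{2ins}$, Eq.~\eqref{limit} and Parseval's identity give
\begin{equation}
\int d\xi\,|W_t|^\beta\to\|W_g\|_\beta^\beta\,[C_\beta+I(\theta)],\qquad I(\theta)=4^\beta\sum_nq_nq_{2n}\,e^{-in\theta},
\label{I}
\end{equation}
with $C_\beta$ constant and $C_\beta+I\le7\cdot4^\beta$. Integrating the derivative of $\cos^{\beta+1}s\,\sin(2n+1)s$ over $|s|\le\pi/2$ yields $(\beta+2n+2)\,q_{n+1}=(\beta-2n)\,q_n$. Therefore
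\[
q_1q_2=q_0^2\,\frac{\beta^2(\beta-2)}{(\beta+2)^2(\beta+4)},\qquad q_0=\av{|\cos s|^\beta}.
\]
If $\Delta\neq0$, Eq.~\eqref{lip} bounds the Lipschitz constant of $I$ by $7\cdot4^\beta\,\Gamma/|\Delta|$. That constant is at least the modulus of the first Fourier coefficient, $4^\beta|q_1q_2|$. Thus $|q_1q_2||\Delta|\le7\Gamma$ for all $x$ and $y$, and Eq.~\eqref{whitney} applies. {\em For every potential, every dimension and every $\beta>1/2$ with $\beta\neq2$,}
\begin{equation}
\sup_{\rm pure\ states}|\dot{\mathcal F}_\beta|\ \ge\ \frac{3\,q_0^2\,\beta^2\,|\beta-2|}{7\,(\beta+2)^2(\beta+4)}\,D(U).
\label{lower}
\end{equation}
Since $\mathcal F_\beta=(1-\beta)R_\beta$, the conservation of one such entropy on pure states forces $U$ to be quadratic. For every polynomial potential of degree three or more, the production rate is unbounded.

Parity does not remove the source. Let $U$ be even, and use the even wave function with five equal packets at $0,\pm y,\pm2y$. The central profile, $1+2\cos2s+2\cos4s$, is unchanged by a kick, and the six outer profiles are as above. The midpoints $\pm y/2$ each contribute $I(\theta)$, now with $\theta=t\,[U(2y)-4U(y)+3U(0)]$. If this bracket vanishes identically, then $U(y)-U(0)=\lim_n4^n[U(2^{-n}y)-U(0)]$ is quadratic. Otherwise Eq.~\eqref{lip} excludes $\Gamma=0$ on even pure states.

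As an example, for $\beta=4$ one has $I=36+8\cos\theta$, and the nine profiles contribute $2(1+6+19)+85+2I=209+16\cos\theta$. The amplitudes $(-i,1,1,1,-i)$ correspond to $\theta=\pi/2$. For $d=1$ and $U=x^4$, Eq.~\eqref{limit} with $\Psi=u^3v$ and $n=m$ then gives
\begin{equation}
\lim_{\epsilon\to0}\frac{dR_4}{d\tau}=\frac{64}{209}\,y^4\neq0.
\end{equation}
The bulk term of Refs.~\cite{BB19,B25} must therefore be kept, even when both the potential and the wave function are even.

For the von Neumann entropy, set $\Phi(u)=-u\ln|u|$ and suppose that $|\dot S|\le\Gamma<\infty$ for all states. Take $f(k)=F(k\cdot y)$, with $F(s)=\sum_nc_ne^{-ins}$ real and $c_0\ge0$. Use Eq.~\eqref{blocks} at $x_0=x$, with $E=P=|g\rangle\langle g|$ and with the zero-frequency block replaced by $c_0P$. The trace tends to $\sum|c_n|$, and a kick changes only the central profile, which becomes $W_gF_t$ with $F_t=\sum_nc_ne^{tm(x,ny)}e^{-ins}$. Since $\Phi(uv)=u\Phi(v)+v\Phi(u)$ and $\av{F_t}=c_0$, Eqs.~\eqref{limit} and \eqref{lip} give
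\begin{equation}
|\av{\Phi(F_t)}-\av{\Phi(F)}|\le\Gamma\,|t|\sum_n|c_n|.
\label{vN}
\end{equation}
By uniform approximation, this extends to all absolutely summable $c_n$.

First choose $F=1+2\delta(\cos s+\cos2s)$. A Taylor expansion gives $\av{\Phi(F_t)}=-2\delta^2+\delta^3\cos(t\Delta')+O(\delta^4)$, uniformly in $t\Delta'$, where
\[
\Delta'=U(x+y)-2U(x+y/2)+2U(x-y/2)-U(x-y).
\]
Fixing a small $\delta$ and taking $t\Delta'=\pi$ in Eq.~\eqref{vN} shows that $\Delta'$ is bounded uniformly in $x$ and $y$. By Eq.~\eqref{whitney}, $U=Q+V$ with $V$ bounded. The quadratic part only translates $F_t$. One may thus write $F_t=e^{tT}F$, where $T$ multiplies $c_n$ by the bounded sequence $m_n=-i[V(x+ny/2)-V(x-ny/2)]$. This operator is real, bounded and antisymmetric on $L^2$ of the circle, and $T1=0$.

Next let $J$ be an arc of length strictly between $0$ and $2\pi$. Let $F$ be a triangular function, positive inside $J$ and zero outside. Then $c_n=O(n^{-2})$, and $F_t=F+t\,TF+O(t^2)$ uniformly. For bounded $u\neq0$ and $v$ one has $|\Phi(u+v)-\Phi(u)|\le C|v|(1+|\ln|u||)$, as is seen by treating $|v|\le|u|/2$ and $|v|>|u|/2$ separately. Since $\ln F$ is integrable on $J$, this arc contributes $O(t)$ to Eq.~\eqref{vN}. Outside $J$,
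\[
\Phi(F_t)=-t\ln|t|\;TF+O(t).
\]
Equation~\eqref{vN} therefore requires $\int_{J^c}TF=0$, or equivalently $\int F\,T1_J=0$.

As their apex varies, the triangular functions give the Dirichlet Green function of $-d^2/ds^2$ on $J$. Hence $T1_J=0$ almost everywhere on $J$. The same argument for the complementary arc, together with $T1=0$, gives $T1_J=0$ on the whole circle. If the length of $J$ is an irrational multiple of $\pi$, no Fourier coefficient of $1_J$ vanishes, so all $m_n=0$. As $x$ and $y$ were arbitrary, $V$ is constant. {\em Consequently, for every closed system,}
\begin{equation}
\sup_{\hat\rho}|\dot S|=\begin{cases}0,&U\mbox{ quadratic},\\ \infty,&\mbox{otherwise}.\end{cases}
\end{equation}

\section{Conclusions}

The R\'enyi continuity equations have been written with regular currents and sources, and the extremal value of the integrated source has been determined for every $\beta>1$. The positivity of the density matrix does not lower this value. For lattice potentials, this fact fixes both the optimal speed limit and the exact amount of collisional decoherence needed for an $H$-theorem. For general potentials, every index $\beta>1/2$ other than that of the purity detects anharmonicity quantitatively, whereas the phase-space von Neumann entropy admits no state-independent speed limit outside the quadratic case.

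The optimal constants are suprema of instantaneous rates. The states used to approach them are mixed, and their kinetic energy grows without bound. The corresponding optimal constants for pure states, or under an energy constraint, are not determined here.

\end{document}
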